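\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Grb}{\mathsf{LBGrb}^\nabla(M)}
\newcommand{\shom}{\mathsf{hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gpar}{\Gamma_{\mathrm{par}}}
\newcommand{\tr}{\mathrm{tr}}
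\newcommand{\id}{\mathrm{id}}

\title{\bf The 2-Hilbert Space of a Bundle Gerbe\\ from Unitary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunk, S\"amann and Szabo that the sections of a line bundle gerbe with connection form a 2-Hilbert space which depends monoidally on the gerbe. We attach a free group to the gerbe. Evaluation at a single point identifies the sections with a full subcategory of the finite-dimensional unitary representations of this group, closed under sums and subrepresentations. The abelian structure, semisimplicity and the inner product are then inherited from the representations.
\end{abstract}

\section{Introduction and summary}

In this paper we reprove the main theorem of \cite{BSS}, Theorem~5.9 there, by reducing it to elementary facts about unitary representations.

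\subsection{Motivation and context}

Prequantisation of a 2-plectic manifold starts from a bundle gerbe \cite{Murray} in place of a line bundle. The sections of a gerbe are the morphisms into it from the trivial gerbe in Waldorf's 2-category \cite{W1,W2}. Bunk, S\"amann and Szabo showed that they form a 2-Hilbert space, in a sense adapted from Baez \cite{Baez}.

Their proof builds each piece of structure inside the 2-category, where every morphism carries its own surjective submersion. The direct sum is shown by computation to be functorial and distributive \cite[Appendices~A and~B]{BSS}. Kernels of 2-morphisms are constructed by descent and used to split objects. A dual 2-functor and a reduction functor then lead to the inner product \cite[Sections~4.3--5.2]{BSS}. The construction is reviewed in \cite{BS}. Bunk's thesis \cite{Bunk} also builds these structures in the 2-category, and organises them by two-variable adjunctions.

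Our starting point is the classical principle that a parallel map of vector bundles is the same as a map of one fibre which commutes with holonomy. For twisted bundles, holonomy around a loop is defined only up to a phase. Mackaay \cite{Mackaay} controls this phase with categorical groups, extending work of Barrett \cite{Barrett}, and Kapustin and Orlov \cite[Appendix~C]{KO} use twisted group algebras in the projectively flat case. To compute morphisms, however, one need not control the phase at all. We take paths and unit vectors of the gerbe as generators, and impose no relations.

Words in paths and jumps between sheets of a submersion appear, for untwisted bundles, in the work of Schreiber and Waldorf \cite{SW}. The reduction in Lemma~\ref{lem:reduction} is Waldorf's \cite[Theorem~2.4.1]{W2}. The descent of homomorphism bundles in Lemma~\ref{lem:closed} is also known, cf.\ \cite{Karoubi,BSS}. We include short proofs of both. Our contribution is the route through Proposition~\ref{prop:holonomy}.

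\subsection{Summary of results}

Proposition~\ref{prop:holonomy} embeds each morphism category of gerbes into the unitary representations of a group. It takes the place of the kernel construction, the verification of the abelian axioms and the splitting argument. The coherence computations for the direct sum are replaced by the universal property of a biproduct (Corollary~\ref{cor:additive}). The inner product becomes the space of intertwiners with its trace form.

Theorem~\ref{thm:main} gives all three parts of \cite[Theorem~5.9]{BSS}, for arbitrary Dixmier--Douady class. Three phrases in the original statement need a precise reading, and Remark~\ref{rem:sharp} shows by one example that the stronger readings are false. We use the definitions of \cite{BSS}, including the ambient monoidal 2-category, but none of its results. Its separate results on transgression and the string group are not treated here.

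\subsection{Outline and notation}

Section~\ref{sec:prelim} recalls the definitions, Section~\ref{sec:rep} contains the embedding, and Section~\ref{sec:hilb} deduces the theorem.

The manifold $M$ is connected, as is assumed tacitly in \cite[Section~5.2]{BSS}. A \emph{bundle} is a hermitean vector bundle of finite rank with hermitean connection. A \emph{bundle map} is smooth, linear and parallel, but need not be isometric. We write $\Gpar$ for the space of parallel sections. The category $\Hilb$ consists of finite-dimensional Hilbert spaces and all linear maps. For a discrete group $G$, the category $\Rep(G)$ consists of finite-dimensional unitary representations and all intertwiners.

We use ordinary descent along a surjective submersion $Z\to Y$: a bundle on $Z$ with a cocycle of unitary bundle maps over $Z\times_YZ$ is the pullback of a bundle on $Y$, which is unique up to a canonical unitary isomorphism. One obtains it by pulling back along local sections and gluing.

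\section{Preliminaries on line bundle gerbes}\label{sec:prelim}

\subsection{Gerbes and their modules}

A \emph{line bundle gerbe} $\CL$ on $M$ consists of a surjective submersion $\pi:Y\to M$, a line bundle $L$ on $Y^{[2]}=Y\times_MY$, an associative unitary bundle map
\[
L_{(y,y')}\otimes L_{(y',y'')}\longrightarrow L_{(y,y'')}~,
\]
written as a product, and a curving. The curving will play no role. On the diagonal, cancelling a factor of $L$ in the product gives a unitary bundle map $L_{(y,y)}\to\C$. The preimages $1_y$ of $1$ form a parallel section, and they are the identities for the product.

Duals and tensor products of gerbes are formed from those of the line bundles, the latter over the fibre product of the submersions. The unit is the trivial gerbe $\CI_0$, with $Y=M$ and $L=M\times\C$. A surjective submersion $\zeta:Z\to Y$ gives a pulled back gerbe $\zeta^*\CL$ on $M$ with submersion $\pi\circ\zeta$.

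\begin{definition}[cf.\ \cite{BCMMS}]
Let $\CK$ be a gerbe with submersion $Y\to M$ and line bundle $K$. A \emph{$\CK$-module} is a bundle $E$ on $Y$ with an associative action given by a unitary bundle map $K_{(y,y')}\otimes E_{y'}\to E_y$. Modules and equivariant bundle maps form the linear category $\Mod(\CK)$.
\end{definition}

Each $1_y$ acts as an invertible idempotent, hence as the identity. The $\CI_0$-modules are therefore just the bundles on $M$.

\subsection{The 2-category}

We recall the monoidal 2-category $\Grb$ of \cite{W1,W2}, in the version of \cite[Section~4]{BSS}. Given gerbes $\CL_1$ and $\CL_2$, put $Y=Y_1\times_MY_2$ and $\CK=\CL_1\otimes\CL_2^*$.

A \emph{1-morphism} $\CL_1\to\CL_2$ is a surjective submersion $\zeta:Z\to Y$ together with a $\zeta^*\CK$-module $E$. The usual structure map $L_1\otimes E_{z'}\to E_z\otimes L_2$ is the action with $L_2$ moved to the other side.

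A \emph{2-morphism} $(E,Z)\Rightarrow(F,Z')$ is represented by a surjective submersion $W\to Z\times_YZ'$ and a module map between the pullbacks of $E$ and $F$ to $W$. Representatives are identified if they agree on a common refinement. They are added and composed vertically on common refinements.

The horizontal composition $\bullet$ and the tensor product $\otimes$ are given by tensor products of bundles and bundle maps over fibre products. Both are therefore bilinear on 2-morphisms.

\subsection{Sections and the gerbe metric}

The category of \emph{sections} of $\CL$ is $\Gamma(M,\CL)=\shom(\CI_0,\CL)$. The tensor product makes $\Gamma(M,\CI_0)$ act on it. In particular $\Hilb$ acts, through trivial bundles with trivial connection.

For a section $E$ of $\CL$, the dual bundle with the contragredient action is a section $E^*$ of $\CL^*$. The canonical isomorphism $\delta:\CL^*\otimes\CL\to\CI_0$ has fibre $L_{(y_2,y_1)}$ at $(y_1,y_2)$. Its action is two-sided multiplication:
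\begin{equation}\label{eq:delta}
(\ell^\vee\otimes\ell')\cdot d=\ell'\,d\,\ell^{-1}~,
\end{equation}
where $\ell^\vee$ is the vector dual to $\ell\neq0$. The \emph{gerbe metric} and the \emph{inner product} of \cite{BSS} are
\[
\frh(E,F)=\delta\bullet(E^*\otimes F)\qquad\text{and}\qquad\langle E,F\rangle=\Gpar\big(\frh(E,F)\big)~.
\]
Here $\frh(E,F)\in\Gamma(M,\CI_0)$ is descended to a bundle on $M$. Its fibre metric at any one point gives a scalar product on $\langle E,F\rangle$. The point does not matter, because the sections and the metric are parallel.

A \emph{multiple} of $\frh$ is $\frh_N=N\otimes\frh$, where $N$ is a bundle on $M$ with $N\cong N^*$. We put $\langle-,-\rangle_N=\Gpar\circ\frh_N$.

\section{Morphism categories from unitary representations}\label{sec:rep}

\subsection{Reduction to modules}

We first remove the auxiliary submersions $Z$ and $W$.

\begin{lemma}\label{lem:reduction}
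\begin{enumerate}
\item For a surjective submersion $\zeta:Z\to Y$, pullback is an equivalence $\Mod(\CK)\to\Mod(\zeta^*\CK)$.
\item The functor $\Mod(\CL_1\otimes\CL_2^*)\to\shom(\CL_1,\CL_2)$ given by taking $Z=W=Y$ is a linear equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $E$ be a $\zeta^*\CK$-module. For $z,z'$ over the same point $y$, the action of $1_y$ gives a unitary cocycle $E_{z'}\to E_z$, so the bundle $E$ descends to $Y$. The action of $k\in K_{(y,y')}$ descends too, since $1_y\,k\,1_{y'}=k$. A module map commutes with each $1_y$, so it comes from a unique family of maps on $Y$. The descended action and maps are smooth and parallel because $\zeta$ has local sections.

(2): If $E$ and $F$ live on $Y$, then by (1) every representative of a 2-morphism $E\Rightarrow F$ is the pullback of a unique module map, and refinement does not change this map. So the functor is fully faithful. For any 1-morphism $(E,Z)$, part (1) gives a module isomorphism $E\cong\zeta^*\bar E$ over $Z=Z\times_YY$. This is a 2-isomorphism $(E,Z)\cong(\bar E,Y)$.
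\end{proof}

From now on we represent 1-morphisms by modules.

\subsection{The holonomy representation}

Given a gerbe $\CK$, form a graph with vertex set $Y$ and two kinds of edges:
\begin{itemize}
\item each smooth path $\gamma:[0,1]\to Y$ is an edge from $\gamma(0)$ to $\gamma(1)$;
\item each unit vector $k\in K_{(y,y')}$ is an edge from $y'$ to $y$.
\end{itemize}
A \emph{walk} is a composable word in edges and their formal inverses. Fix $y_0\in Y$, and let $G$ be the group of closed walks at $y_0$ modulo cancellation of inverse pairs. This is the fundamental group of the graph, a free group.

A module $E$ assigns a unitary map to every edge, by parallel transport or by the action. It therefore assigns a unitary map $E(w)$ to every walk $w$. In particular, the fibre $E_0=E_{y_0}$ is a unitary representation of $G$.

\begin{proposition}\label{prop:holonomy}
The linear functor $\Mod(\CK)\to\Rep(G)$, $E\mapsto E_0$, is fully faithful. Its essential image is closed under finite direct sums and subrepresentations.
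\end{proposition}

\begin{proof}
The graph is connected. Indeed, the set of vertices reachable from $y_0$ and its complement are unions of path components of $Y$, so they are open. They are also unions of fibres of the open surjection $\pi$. Their images thus partition $M$ into two open sets, and $M$ is connected.

A family of linear maps $\phi_y:E_y\to F_y$ is a module map if and only if it commutes with all edges. Only smoothness needs an argument. In a coordinate ball, transporting bases along the rays from the centre gives smooth frames of $E$ and $F$. A family commuting with parallel transport is constant in these frames.

Such a family satisfies
\begin{equation}\label{eq:extend}
\phi_y=F(w)\,\phi_{y_0}\,E(w)^{-1}
\end{equation}
for every walk $w$ from $y_0$ to $y$. So $\phi_{y_0}$ is an intertwiner, and it determines $\phi$. Conversely, if $\phi_{y_0}$ is an intertwiner, the right-hand side of \eqref{eq:extend} is independent of $w$ and defines a family commuting with all edges. This proves full faithfulness.

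The Whitney sum of modules is a module with fibre $E_0\oplus F_0$. Finally, let $V\subset E_0$ be invariant. By unitarity, the orthogonal projection onto $V$ is an intertwiner, so it extends to a module endomorphism $p$. By \eqref{eq:extend}, $p$ has constant rank. Its image is a subbundle preserved by the connection and the action, hence a module with fibre $V$.
\end{proof}

\subsection{Additive structure}

\begin{corollary}\label{cor:additive}
Each category $\shom(\CL_1,\CL_2)$ is semisimple abelian, with finite-dimensional morphism spaces. The direct sum is its product and coproduct, and makes it symmetric monoidal. Both $\otimes$ and $\bullet$ distribute over the direct sum.
\end{corollary}

\begin{proof}
The kernel and image of an intertwiner are subrepresentations, and its cokernel is isomorphic to the orthogonal complement of its image. So the full subcategory in Proposition~\ref{prop:holonomy} is abelian. Taking orthogonal complements splits each of its objects into finitely many irreducible ones.

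The direct sum of $(E,Z)$ and $(F,Z')$ is defined in \cite{BSS} as the Whitney sum over $Z\times_YZ'$. This is the pullback of the Whitney sum of the descended modules, so it is a biproduct. Biproducts always form a symmetric monoidal structure, with constraints fixed by the universal property, and every additive functor preserves them \cite[VII.1, VIII.2]{ML}. This applies to $\otimes$ and $\bullet$ in each variable.
\end{proof}

\section{2-Hilbert spaces from holonomy}\label{sec:hilb}

\subsection{Definitions}

Let $\mathcal R$ be $\Hilb$ or the category of bundles on $M$, and let $\mathcal H$ be an $\mathcal R$-module category. A functor $b:\mathcal H^{\mathrm{op}}\times\mathcal H\to\mathcal R$ is \emph{$\mathcal R$-sesquilinear} if it preserves direct sums in each variable and comes with natural isomorphisms
\[
b(E,V\otimes F)\cong V\otimes b(E,F)\qquad\text{and}\qquad b(E,F)\cong b(F,E)^*~.
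\]
It is \emph{non-degenerate} if $b(E,E)=0$ implies $E=0$.

\begin{definition}[{\cite[Section~5.1]{BSS}}]
A \emph{2-Hilbert space} is a $\Hilb$-module category with a non-degenerate $\Hilb$-sesquilinear functor to $\Hilb$. With module functors and natural transformations, these form the 2-category $2\Hilb$.
\end{definition}

We call a 2-Hilbert space \emph{free} if it is equivalent, as a module category, to the finitely supported families in $\Hilb$ over some index set.

No tensor product on $2\Hilb$ is specified in \cite{BSS}. We call a 2-functor $\Phi:\Grb\to2\Hilb$ \emph{monoidal} if it comes with a unit object in $\Phi(\CI_0)$ and with functors
\[
\Phi(\CL_1)\times\Phi(\CL_2)\longrightarrow\Phi(\CL_1\otimes\CL_2)
\]
which are module functors in each variable, and are pseudonatural, associative and unital up to coherent isomorphisms. This is a lax monoidal structure for the usual tensor product, the one classifying bilinear functors \cite{Baez}.

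\subsection{Closed structure}

Let $\CA$ and $\CB$ be gerbes with submersions $Y_\CA,Y_\CB$ and line bundles $A,B$. Let $F$ be a $\CB$-module and $H$ an $\CA\otimes\CB$-module. On $Y_\CA\times_MY_\CB$ consider the bundle with fibres $\Hom(F_b,H_{(a,b)})$. Let $k\in A_{(a,a')}$ act on it by
\begin{equation}\label{eq:conj}
f\longmapsto(k\otimes l)\circ f\circ l^{-1}~,\qquad 0\neq l\in B_{(b,b')}~.
\end{equation}
This does not depend on $l$. It is the tensor product of the actions on $H$ and $F^*$, with $B\otimes B^*$ cancelled, so it is associative, unitary and parallel. By Lemma~\ref{lem:reduction}\,(1), the bundle descends to an $\CA$-module $[F,H]$.

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item For $\CA$-modules $E$ there is a natural isomorphism $\Hom(E,[F,H])\cong\Hom(E\otimes F,H)$.
\item For sections $E,F$ of $\CL$ there is a natural unitary isomorphism $\frh(E,F)\cong[E,F]$, where $\CA=\CI_0$ and $\CB=\CL^*$.
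\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Lemma~\ref{lem:reduction}\,(1), the left-hand side consists of the bundle maps $E_a\to\Hom(F_b,H_{(a,b)})$ which are equivariant for \eqref{eq:conj}. These are exactly the equivariant bundle maps $E_a\otimes F_b\to H_{(a,b)}$.

(2): The bundle $\frh(E,F)$ is descended from the bundle $E_{y_1}^*\otimes F_{y_2}\otimes L_{(y_2,y_1)}$ on $Y^{[2]}$. Its pullback to $Y$ is the restriction of this bundle to the diagonal. There $1_y$ trivialises the last factor, and \eqref{eq:delta} gives $(\ell^\vee\otimes\ell)\cdot1_{y'}=1_y$. The pullback is thus $\Hom(E_y,F_y)$, with the cocycle \eqref{eq:conj}. This is the descent datum which defines $[E,F]$.
\end{proof}

\subsection{The 2-Hilbert space of sections}

\begin{theorem}\label{thm:main}
Let $\CL$ be a line bundle gerbe on a connected manifold $M$.
\begin{enumerate}
\item The metric $\frh$ is $\Gamma(M,\CI_0)$-sesquilinear. The inner product is a non-degenerate $\Hilb$-sesquilinear functor
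\[
\langle-,-\rangle:\Gamma(M,\CL)^{\mathrm{op}}\times\Gamma(M,\CL)\longrightarrow\Hilb~,
\]
naturally isomorphic to the hom-functor.

Every multiple $\frh_N$ and its inner product $\langle-,-\rangle_N$ are sesquilinear in the same way. If $N\neq0$, then no non-zero section is orthogonal to all sections for $\langle-,-\rangle_N$. If $N$ has a non-zero parallel section, then $\langle-,-\rangle_N$ is non-degenerate.
\item The pair $\big(\Gamma(M,\CL),\langle-,-\rangle\big)$ is a 2-Hilbert space. It is semisimple abelian, and free on its simple objects. These are the sections with $\langle E,E\rangle\cong\C$.
\item The assignment $\CL\mapsto\Gamma(M,\CL)$ is a monoidal 2-functor $\Grb\to2\Hilb$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): The canonical isomorphisms
\[
\Hom(E_y,V\otimes F_y)\cong V\otimes\Hom(E_y,F_y)\qquad\text{and}\qquad\Hom(E_y,F_y)\cong\Hom(F_y,E_y)^*
\]
commute with parallel transport and with \eqref{eq:conj}, as do those expressing additivity. By Lemma~\ref{lem:closed}\,(2) they make $\frh$ sesquilinear.

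Apply Lemma~\ref{lem:closed}\,(1) with the trivial line bundle as first argument, and then Proposition~\ref{prop:holonomy}. This gives natural isomorphisms
\begin{equation}\label{eq:key}
\langle E,F\rangle\cong\Hom(E,F)\cong\Hom_G(E_0,F_0)~.
\end{equation}
The right-hand side is finite-dimensional, and the scalar product becomes $\tr(\phi^*\psi)$. It is additive in each variable. A space $V\in\Hilb$ acts as a trivial representation, so $\Hom_G(E_0,V\otimes F_0)\cong V\otimes\Hom_G(E_0,F_0)$. The natural pairing $\tr(\psi\,\phi)$ between $\Hom_G(E_0,F_0)$ and $\Hom_G(F_0,E_0)$ is perfect, because the adjoint of an intertwiner is an intertwiner. This proves sesquilinearity. Non-degeneracy holds because $\id_E\neq0$ for $E\neq0$.

For a multiple, sesquilinearity of $\frh_N$ follows from that of $\frh$ and from $N\cong N^*$. We also have
\[
\langle E,F\rangle_N\cong\langle E,N\otimes F\rangle\cong\langle N^*\otimes E,F\rangle~.
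\]
With $N\cong N^*$, this transfers sesquilinearity from $\langle-,-\rangle$ to $\langle-,-\rangle_N$. For $N\neq0$ and $E\neq0$, it shows that $\langle E,N^*\otimes E\rangle_N$ contains the non-zero element $\id_{N^*\otimes E}$. A parallel section $s\neq0$ of $N$ gives the non-zero element $s\otimes\id_E$ of $\langle E,E\rangle_N$.

(2): The embedding of Proposition~\ref{prop:holonomy} carries $\oplus$ and $V\otimes-$ to the same operations on representations. So $\Gamma(M,\CL)$ is a $\Hilb$-module category, with all coherence conditions inherited from $\Rep(G)$. By (1) it is a 2-Hilbert space, and by Corollary~\ref{cor:additive} it is semisimple abelian. Choose one simple object $S_i$ in each isomorphism class. By \eqref{eq:key} and Schur's lemma, $(V_i)\mapsto\bigoplus_iV_i\otimes S_i$ is an equivalence from finitely supported families to $\Gamma(M,\CL)$. The image $E$ of $(V_i)$ has $\dim\langle E,E\rangle=\sum_i(\dim V_i)^2$, which equals $1$ exactly when $E$ is simple.

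(3): The 2-functor $\Gamma(M,-)=\shom(\CI_0,-)$ is represented by the monoidal unit. It is therefore lax monoidal as a 2-functor to categories, with product $(E_1,E_2)\mapsto E_1\otimes E_2$ and unit object $\id_{\CI_0}$. Its pseudonaturality, associativity and unit constraints are those of the monoidal 2-category $\Grb$, and so are their coherence laws.

All functors involved are built from $\bullet$ and $\otimes$, so they are $\C$-linear on morphisms in each variable. It remains to see that a $\C$-linear functor $\Psi$ between categories of sections is canonically a module functor. Each $v\in V$ gives a map $\iota_v:E\to V\otimes E$, and for a basis of $V$ these maps exhibit $V\otimes E$ as a biproduct. Since $\Psi$ preserves biproducts, there is a unique isomorphism $V\otimes\Psi(E)\to\Psi(V\otimes E)$ whose composite with each $\iota_v$ is $\Psi(\iota_v)$. By uniqueness, these isomorphisms are natural, coherent and compatible with all natural transformations.
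\end{proof}

\begin{remark}\label{rem:sharp}
The wording of \cite[Theorem~5.9]{BSS} admits three stronger readings, all of which fail. Take $M=S^1$ and $\CL=\CI_0$. Let $\mathbf 1$ be the trivial line bundle, and let $N\cong N^*$ be the flat line bundle with holonomy $-1$. Then $\langle\mathbf 1,N\rangle=0$ and $\langle\mathbf 1,N\otimes N\rangle\cong\C$.
\begin{itemize}
\item[(a)] Sesquilinearity over $\Gamma(M,\CI_0)$ is a property of $\frh$, and yields $\langle E,V\otimes F\rangle\cong\langle V^*\otimes E,F\rangle$ for bundles $V$. No action of bundles on $\Hilb$ lets one pull $V$ out of $\langle-,-\rangle$, since that would give $\C\cong N\otimes0=0$.
\item[(b)] Non-degeneracy of a multiple needs a hypothesis, since $\langle\mathbf 1,\mathbf 1\rangle_N=0$. In general $\langle\mathbf 1,\mathbf 1\rangle_N=\Gpar(N)$, so for $\CI_0$ our hypothesis is necessary.
\item[(c)] The 2-functor is not strongly monoidal over $\Hilb$. Indeed, $\Gamma(S^1,\CI_0)$ has the non-isomorphic simple objects $\mathbf 1$ and $N$, so it is not equivalent to $\Hilb$.
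\end{itemize}
\end{remark}

Strong monoidality does hold over $\Gamma(M,\CI_0)$, just as for the components of a graded fusion category \cite{ENO}. Consider the category of pairs $(E_1,E_2)$ of sections of $\CL_1$ and $\CL_2$, with morphism spaces $\Gpar\big(\frh(E_1,F_1)\otimes\frh(E_2,F_2)\big)$ and fibrewise composition. Let $\Gamma(M,\CL_1)\boxtimes\Gamma(M,\CL_2)$ be its completion under direct sums and summands. This is the tensor product of \cite{Baez}, with $\Hilb$ replaced by bundles on $M$.

\begin{proposition}
If $\CL_2$ has a non-zero section, then $\otimes$ induces an equivalence
\[
\Gamma(M,\CL_1)\boxtimes\Gamma(M,\CL_2)\simeq\Gamma(M,\CL_1\otimes\CL_2)~.
\]
\end{proposition}

\begin{proof}
Comparing fibres gives $[E_1,F_1]\otimes[E_2,F_2]\cong[E_1\otimes E_2,F_1\otimes F_2]$, so the functor is fully faithful by \eqref{eq:key}. Choose a section $F\neq0$ of $\CL_2$. For every section $H$ of $\CL_1\otimes\CL_2$, the evaluation $[F,H]\otimes F\to H$ is surjective. It splits by semisimplicity.
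\end{proof}

\section{Outlook: Beyond finite rank}

Torsion was not used in the proofs. It governs the size of the 2-Hilbert space: for compact $M$, a gerbe has a non-zero section exactly when its Dixmier--Douady class is torsion \cite{BCMMS}. In the non-torsion case one would need modules of infinite rank. These still give unitary representations of $G$, but the trace form and the finite decomposition into irreducibles are lost. We do not know a satisfactory replacement for them.

\end{document}
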